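# ONE-STEP $R$-ESTIMATION OF SHAPE: A PROOF BY INTEGRATION BY PARTS

Claude

*Autonomous unpublished manuscript*

Hallin, Oja and Paindaveine [*Ann. Statist.* **34** (2006) 2757–2789] showed that their one-step $R$-estimators of an elliptical shape matrix are asymptotically normal without moment conditions, and semiparametrically efficient at a chosen radial density. We give an elementary proof of their theorem. Its main step is an exact formula, obtained by integrating by parts along spheres, for the conditional bias of a multivariate sign statistic computed at a wrong parameter value. Together with two variance bounds, this formula yields the asymptotic representation and the asymptotic linearity of the rank statistic at the same time. Local asymptotic normality, contiguity and Le Cam's third lemma are not used, and unbounded scores need no separate treatment. A short additional argument covers the undiscretized estimator used in practice, for which the original paper had no asymptotic result.

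## 1. Introduction.

1.1. *Rank-based estimation of shape.* The shape matrix $V$ of an elliptical distribution describes its density contours up to scale, and is defined however heavy the tails are. Hallin, Oja and Paindaveine [5], hereafter HOP, estimate it by adding to Tyler's estimator [15] one correction based on the ranks of the Mahalanobis distances and on the directions of the standardized observations. Their main result, Proposition HOP3.1, gives the asymptotic representation, the limit law, the efficiency and the closed form of this estimator, and compares it with the Gaussian and Tyler estimators.

1.2. *Earlier proofs.* The difficulty is to show that the underlying rank statistic is asymptotically linear in the parameter. HOP start from three results of Hallin and Paindaveine [6], hereafter HP: uniform local asymptotic normality, a Hájek representation, and limit laws under local alternatives. They then truncate the scores, split the remainder into five terms, and control these through four lemmas and repeated use of contiguity. The slope is identified by comparing two Gaussian limits.

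The later accounts known to us keep this foundation. Fortunati, Renaux and Pascal [2] give a more transparent derivation of the estimator, but refer to HOP for its asymptotics. Cassart, Hallin and Paindaveine [1] streamline the estimation of the slope, taking linearity as a hypothesis. One could shorten HOP's argument with a general linearity theorem, such as those of Schick [13] or Hallin, van den Akker and Werker [7]. Besides that theorem, one would still need quadratic mean differentiability of the model, the Hájek representation, and contiguity to carry the representation to the perturbed parameter.

1.3. *A direct approach.* We use none of this likelihood theory. Standardize an observation with a slightly wrong location and shape. Call the result $Y$, its direction $w$, and minus the gradient of its log-density $\psi$. Integration by parts gives

$$
\mathrm E\big[\,k\,ww'-I\ \big|\ \|Y\|\,\big]=\mathrm E\big[\,(Y\psi'-\psi Y')\,ww'\ \big|\ \|Y\|\,\big]. \tag{1.1}
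$$

At the true parameter, $Y$ and $\psi$ are parallel and the right-hand side vanishes. At distance $n^{-1/2}$ from it, the right-hand side is $n^{-1/2}$ times a square-integrable quantity whose limit can be read off. Ranks are functions of the radii, on which (1.1) conditions. The same identity therefore allows us to replace ranks by independent variables and to compute the slope.

The devices involved are classical. Identity (1.1) is of the type associated with Stein [14]. Comparing rank scores with independent ones in quadratic mean is Hájek's method [4], and rank statistics have long been studied directly under alternatives [3]. Our variance bound for a sum of i.i.d. differences corresponds to Lemma HOP A.2, and discretization is handled as by Le Cam and Kreiss (see [11]). What appears to be new is the use of (1.1) in place of contiguity and the third lemma.

Apart from textbook analysis and probability, the only result imported into the proofs is Tyler's theorem (3.1) on his own estimator, which HOP also take as given. It serves only to supply a starting point and a competitor.

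1.4. *Outline of the paper.* Section 2 introduces the model and states the linearity property. Section 3 states the theorem of HOP. Section 4, which is not needed for that theorem, deals with the estimation of the slope and removes the discretization. The proofs are in the Appendix.

## 2. Ranks and signs under elliptical symmetry.

2.1. *Densities and scores.* Let $k\ge2$ and $c_k:=k(k+2)$. Matrices carry the Frobenius norm, square roots are symmetric, and $H^\circ:=H-k^{-1}(\operatorname{tr}H)I$. A shape matrix is a symmetric positive definite $k\times k$ matrix with $(1,1)$ entry equal to one.

The observations $X_1,\dots,X_n$ are i.i.d., with density proportional to $g(\sigma^{-1}\|V^{-1/2}(x-\theta)\|)$. Here $\theta\in\mathbb R^k$, $\sigma>0$, $V$ is a shape matrix, and $g>0$ a.e. All probabilities refer to this one distribution. Write

$$
Z_i:=\sigma^{-1}V^{-1/2}(X_i-\theta)=d_iU_i,\qquad d_i:=\|Z_i\|.
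$$

The sign $U_i$ is uniform on the unit sphere and independent of $d_i$, whose distribution function is denoted by $G$. We drop the index $i$ for a generic observation.

ASSUMPTION (A). The function $g$ is locally absolutely continuous on $(0,\infty)$, and $\varphi_g:=-\dot g/g$ satisfies $\mathrm E[\varphi_g^2(d)(1+d^2)]<\infty$.

HOP work with the class $\mathcal F_A$ of densities such that $g^{1/2}\in W^{1,2}((0,\infty),r^{k-1}dr)$ and $x\mapsto g^{1/2}(e^x)$ belongs to $W^{1,2}(\mathbb R,e^{kx}dx)$. These densities satisfy (A): a Sobolev function of one variable has a locally absolutely continuous version, and the two conditions on derivatives say that $\mathrm E[\varphi_g^2(d)]$ and $\mathrm E[\varphi_g^2(d)d^2]$ are finite.

ASSUMPTION (S). The scores $a_n(1),\dots,a_n(n)$ are such that $K_n(u):=a_n(\lceil nu\rceil)$ converges in $L^2(0,1)$ to a function $K$.

With $K_g(u):=\varphi_g(G^{-1}(u))\,G^{-1}(u)$, put

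$$
\mathcal J(K):=\int_0^1K^2,\qquad \mathcal J(K,g):=\int_0^1KK_g=\mathrm E[K(G(d))\,\varphi_g(d)\,d].
$$

HOP use $a_n(i)=K(i/(n+1))$, where $K=K_f$ for some $f\in\mathcal F_A$. Their proof (Section HOP A.1) takes $K$ to be continuous and a difference of two monotone square-integrable functions. Such scores satisfy (S), with or without continuity. Indeed, for monotone $K$ we have $K_n\to K$ a.e., and $|K_n(u)|\le|K(u/2)|+|K((1+u)/2)|$ because $u/2\le\lceil nu\rceil/(n+1)\le(1+u)/2$. For an arbitrary $f\in\mathcal F_A$, where $K_f$ is only defined a.e., (S) holds with the averaged scores $a_n(i)=n\int_{(i-1)/n}^{i/n}K_f$.

2.2. *Asymptotic linearity.* Let $\mathcal S_0$ be the space of symmetric matrices with trace zero, and $\mathcal T$ the space of symmetric matrices $v$ with $v_{11}=0$. For symmetric $v$ and $S$, define

$$
L_Vv:=(V^{-1/2}vV^{-1/2})^\circ,\qquad \Pi_VS:=V^{1/2}SV^{1/2}-(V^{1/2}SV^{1/2})_{11}V.
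$$

Since $\Pi_VI=0$ and $L_VV=0$, the maps $L_V:\mathcal T\to\mathcal S_0$ and $\Pi_V:\mathcal S_0\to\mathcal T$ are inverse to each other.

Put $\xi(y):=yy'/\|y\|^2-I/k$ for $y\neq0$, so that $\xi(y)\in\mathcal S_0$ and $\|\xi(y)\|\le1$. For a trial value $(\tilde\theta,\tilde V)$, let $R_i(\tilde\theta,\tilde V)$ be the rank of $\|\tilde V^{-1/2}(X_i-\tilde\theta)\|$ among the $n$ such distances, with ties broken by index. The rank statistic and its i.i.d. counterpart are

$$
T_n(\tilde\theta,\tilde V):=n^{-1/2}\sum_{i=1}^na_n(R_i(\tilde\theta,\tilde V))\,\xi(\tilde V^{-1/2}(X_i-\tilde\theta)),\qquad
T_n^*:=n^{-1/2}\sum_{i=1}^nK(G(d_i))\,\xi(Z_i).
$$

An estimator of $(\theta,V)$ is *locally discrete* if it takes its values in nonrandom sets $\Theta_n$ such that, for each $M$, the number of points of $\Theta_n$ within $Mn^{-1/2}$ of $(\theta,V)$ is bounded in $n$. Rounding to a grid of mesh proportional to $n^{-1/2}$ achieves this and preserves root-$n$ consistency.

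PROPOSITION 2.1. *Assume* (A) *and* (S). *If $(\theta_n,V_n)$ is root-$n$ consistent and locally discrete, then*

$$
T_n(\theta_n,V_n)=T_n^*-\frac{\mathcal J(K,g)}{c_k}\,n^{1/2}L_V(V_n-V)+o_{\mathrm P}(1). \tag{2.1}
$$

*In particular, $T_n(\theta,V)=T_n^*+o_{\mathrm P}(1)$.*

PROOF. See Section A.1. □

The limit law of $T_n^*$ follows from the moments of the uniform distribution on the sphere. For symmetric $H$,

$$
\mathrm E[UU']=I/k,\qquad \mathrm E[(U'HU)UU']=(2H+(\operatorname{tr}H)I)/c_k. \tag{2.2}
$$

Let $\Xi$ be the centered Gaussian element of $\mathcal S_0$ with $\operatorname{Var}[\operatorname{tr}(C\Xi)]=2\|C\|^2$ for all $C\in\mathcal S_0$. By (2.2) and the central limit theorem, whenever $\mathrm E[\rho^2(d)]<\infty$,

$$
n^{-1/2}\sum_{i=1}^n\rho(d_i)\,\xi(Z_i)\ \xrightarrow{\ \mathcal L\ }\ \big(\mathrm E[\rho^2(d)]/c_k\big)^{1/2}\,\Xi. \tag{2.3}
$$

2.3. *Central sequences and information matrices.* HOP state their result in coordinates. Let $\operatorname{vech}^\circ v$ list the upper-triangular entries of $v$ other than $v_{11}$, and define $\mathbf M_k$ by $\mathbf M_k'\operatorname{vech}^\circ v=\operatorname{vec}v$ for $v\in\mathcal T$. Let $\mathbf K_k$ be the commutation matrix and $\mathbf J_k:=(\operatorname{vec}I)(\operatorname{vec}I)'$. The central sequences (HOP2.6) and (HOP2.8) are

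$$
\Delta_n(\tilde\theta,\tilde V):=\tfrac12\mathbf M_k(\tilde V^{\otimes2})^{-1/2}\operatorname{vec}T_n(\tilde\theta,\tilde V),\qquad
\Delta_n^*:=\tfrac12\mathbf M_k(V^{\otimes2})^{-1/2}\operatorname{vec}T_n^*.
$$

The matrices $\Upsilon_k$ and $Q_k$ are defined by

$$
\Upsilon_k^{-1}(V):=\frac1{4c_k}\mathbf M_k(V^{\otimes2})^{-1/2}\Big[I_{k^2}+\mathbf K_k-\frac2k\mathbf J_k\Big](V^{\otimes2})^{-1/2}\mathbf M_k',\qquad
Q_k(V):=\frac1{c_k}\mathbf M_k'\Upsilon_k(V)\mathbf M_k.
$$

As in (HOP2.5), an estimator $V_n$ is called *semiparametrically efficient at $f$* if, when $g=f$, the vector $n^{1/2}\operatorname{vech}^\circ(V_n-V)$ is asymptotically centered normal, with covariance the inverse of the efficient information $\mathcal J(K_f)\Upsilon_k^{-1}(V)$.

There is no need to compute $\Upsilon_k(V)$. Let $\mathbf L$ be the matrix of the injective map $\operatorname{vech}^\circ v\mapsto\operatorname{vec}(L_Vv)$, $v\in\mathcal T$. The square bracket above sends $\operatorname{vec}H$ to $2\operatorname{vec}H^\circ$ for symmetric $H$. Hence $\Upsilon_k^{-1}(V)=\mathbf L'\mathbf L/(2c_k)$, a factorization also used in [2]. For $S\in\mathcal S_0$ we have $\mathbf M_k(V^{\otimes2})^{-1/2}\operatorname{vec}S=\mathbf L'\operatorname{vec}S$ and $\operatorname{vec}S=\mathbf L\operatorname{vech}^\circ(\Pi_VS)$. Therefore, for every shape matrix $V$,

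$$
\tfrac12\Upsilon_k(V)\mathbf M_k(V^{\otimes2})^{-1/2}\operatorname{vec}S
=c_k(\mathbf L'\mathbf L)^{-1}\mathbf L'\operatorname{vec}S=c_k\operatorname{vech}^\circ(\Pi_VS). \tag{2.4}
$$

Since $\mathbf L'\operatorname{vec}\Xi$ has covariance $2\mathbf L'\mathbf L$, taking $S=\Xi$ gives

$$
\operatorname{vech}^\circ(\Pi_V\Xi)\sim\mathcal N(0,\Upsilon_k(V)/c_k),\qquad \operatorname{vec}(\Pi_V\Xi)\sim\mathcal N(0,Q_k(V)). \tag{2.5}
$$

## 3. The one-step $R$-estimator.

For known $\theta$, Tyler's estimator $V_T$ is the shape matrix solving $\sum_i\xi(V_T^{-1/2}(X_i-\theta))=0$. Tyler [15] proved that, under any elliptical density, it a.s. exists and is unique for $n$ large enough, and that

$$
n^{1/2}(S_T-I)\xrightarrow{\ \mathcal L\ }\Big(\frac{k+2}k\Big)^{1/2}\Xi,\qquad\text{where } S_T:=\frac{k\,V^{-1/2}V_TV^{-1/2}}{\operatorname{tr}(V^{-1}V_T)}. \tag{3.1}
$$

In particular, $V_T$ is root-$n$ consistent.

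Let $(\theta_\#,V_\#)$ be any root-$n$ consistent, locally discrete estimator, and let $\alpha^*$ be any consistent estimator of $\mathcal J(K,g)$. The one-step $R$-estimator is the symmetric matrix $\widehat V$ with $\widehat V_{11}=1$ and

$$
\operatorname{vech}^\circ\widehat V:=\operatorname{vech}^\circ V_\#+n^{-1/2}(\alpha^*)^{-1}\Upsilon_k(V_\#)\,\Delta_n(\theta_\#,V_\#). \tag{3.2}
$$

Proposition HOP3.1 is the case of the next result in which $K=K_f$, $\theta_\#=\theta$, and $V_\#$ is a rounded version of $V_T$. The condition $\mathcal J(K,g)\ne0$ is implicit there, since the statement divides by this quantity.

PROPOSITION 3.1. *Assume* (A), (S) *and $\mathcal J(K,g)\neq0$.*

(i) *As $n\to\infty$,*

$$
\begin{aligned}
n^{1/2}\operatorname{vech}^\circ(\widehat V-V)
&=\mathcal J(K,g)^{-1}\Upsilon_k(V)\Delta_n(\theta,V)+o_{\mathrm P}(1)\\
&=\mathcal J(K,g)^{-1}\Upsilon_k(V)\Delta_n^*+o_{\mathrm P}(1)
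\ \xrightarrow{\ \mathcal L\ }\ \mathcal N\Big(0,\frac{\mathcal J(K)}{\mathcal J^2(K,g)}\Upsilon_k(V)\Big),
\end{aligned}
$$

*and*

$$
n^{1/2}\operatorname{vec}(\widehat V-V)\xrightarrow{\ \mathcal L\ }\mathcal N\Big(0,\frac{c_k\,\mathcal J(K)}{\mathcal J^2(K,g)}Q_k(V)\Big).
$$

(ii) *If $K=K_f$, where $f$ satisfies* (A), *then $\widehat V$ is semiparametrically efficient at $f$, for all $\theta$, $\sigma$ and $V$.*

(iii) *Let $R_i^\#$ and $U_i^\#$ be the ranks and signs computed at $(\theta_\#,V_\#)$. For every $n$,*

$$
\widehat V=\Big(1-\frac{c_k}{\alpha^*}W_{11}\Big)V_\#+\frac{c_k}{\alpha^*}W,\qquad\text{where } W:=V_\#^{1/2}\Big[\frac1n\sum_{i=1}^na_n(R_i^\#)\,U_i^\#U_i^{\#\prime}\Big]V_\#^{1/2}.
$$

(iv) *Let $\Sigma_n$ be the sample covariance matrix and $V_{\mathcal G}:=\Sigma_n/(\Sigma_n)_{11}$. If $\mathrm E[d^4]<\infty$, then*

$$
n^{1/2}\operatorname{vec}(V_{\mathcal G}-V)\xrightarrow{\ \mathcal L\ }\mathcal N(0,(1+\kappa)Q_k(V)),\qquad\text{where } \kappa:=\frac{k\,\mathrm E[d^4]}{(k+2)(\mathrm E[d^2])^2}-1.
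$$

(v) *The asymptotic relative efficiencies of $\widehat V$ with respect to $V_{\mathcal G}$ (when $\mathrm E[d^4]<\infty$) and to $V_T$ (with no moment condition) are, respectively,*

$$
\frac{1+\kappa}{c_k}\,\frac{\mathcal J^2(K,g)}{\mathcal J(K)}\qquad\text{and}\qquad\frac1{k^2}\,\frac{\mathcal J^2(K,g)}{\mathcal J(K)}.
$$

PROOF. See Section A.2. □

For normal scores, the first ratio in (v) is never less than one. That inequality is a separate theorem of Paindaveine [12], which HOP quote.

## 4. Estimating the cross-information.

4.1. *A difference quotient.* Proposition 2.1 already provides a consistent $\alpha^*$. Fix a nonzero $v\in\mathcal T$. The estimator $(\theta_\#,V_\#+n^{-1/2}v)$ is again root-$n$ consistent and locally discrete. Two applications of (2.1) give

$$
c_k\,\frac{\operatorname{tr}\big[\{T_n(\theta_\#,V_\#)-T_n(\theta_\#,V_\#+n^{-1/2}v)\}\,L_{V_\#}v\big]}{\|L_{V_\#}v\|^2}=\mathcal J(K,g)+o_{\mathrm P}(1).
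$$

This is a signed version of (HOP4.1).

4.2. *The local likelihood method without discretization.* To avoid choosing $v$, HOP propose a line search. Let $\theta$ be known, and put

$$
\eta_n(\tilde V):=\Upsilon_k(\tilde V)\Delta_n(\theta,\tilde V),\qquad \operatorname{vech}^\circ V(\beta):=\operatorname{vech}^\circ V_T+n^{-1/2}\beta\,\eta_n(V_T),
$$

with $V(\beta)_{11}=1$. Restricting $\beta$ to values for which $V(\beta)$ is positive definite, define

$$
h(\beta):=\eta_n(V_T)'\eta_n(V(\beta)),\qquad \beta^*:=\inf\{\beta>0: h(\beta)\le0\}.
$$

The estimator recommended in Section HOP4.3 is $V(\beta^*)$, which is (3.2) with $V_T$ in place of $V_\#$ and $\alpha^*=1/\beta^*$. HOP analyze a substitute involving three discretizations, and make no asymptotic claim about $V(\beta^*)$. We treat $V(\beta^*)$ itself, by adapting the monotonicity and convexity arguments of rank regression due to Jurečková [10], Jaeckel [9], and Heiler and Willers [8].

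PROPOSITION 4.1. *Assume* (A). *Let $\theta$ be known, and let $a_n(i)=K(i/(n+1))$, where $K$ is a difference of two nondecreasing square-integrable functions.*

(i) *With $\theta_n=\theta$, expansion* (2.1) *holds uniformly over $\|V_n-V\|\le Mn^{-1/2}$, for every $M$. Hence Proposition* 3.1 *holds for any root-$n$ consistent $V_\#$, locally discrete or not.*

(ii) *If $K$ is not a.e. constant and $\mathcal J(K,g)>0$, then $1/\beta^*=\mathcal J(K,g)+o_{\mathrm P}(1)$. Hence Proposition* 3.1 *applies to $V(\beta^*)$.*

PROOF. See Section A.3. □

A score function $K_f$ is never constant, since $f$ would then be a power of $r$ and $r^{k-1}f(r)$ would not be integrable. Positivity of $\mathcal J(K,g)$ is presupposed by any search for its reciprocal over $\beta>0$.

## APPENDIX

**A.1. Proof of the linearity property.** We begin with identity (1.1).

LEMMA A.1. *Assume* (A). *Let $Y:=AZ+b$, where $A$ is an invertible matrix and $b\in\mathbb R^k$. Then* (1.1) *holds with $w:=Y/\|Y\|$ and $\psi:=\varphi_g(d)(A')^{-1}U$.*

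PROOF. The density $p(z)\propto g(\|z\|)$ of $Z$ is locally absolutely continuous on every line that misses the origin. As $k\ge2$, this includes almost every line parallel to a given axis. Its gradient $-\varphi_g(\|z\|)p(z)z/\|z\|$ is integrable. Integrating by parts on these lines gives $\mathrm E[\operatorname{div}F(Z)]=\mathrm E[\varphi_g(d)U'F(Z)]$ for every smooth, compactly supported vector field $F$. Applied to $z\mapsto A^{-1}F(Az+b)$, this becomes

$$
\mathrm E[\operatorname{div}F(Y)]=\mathrm E[\psi'F(Y)].
$$

For a $k\times k$ matrix $C$ and $\rho\in C_c^\infty(0,\infty)$, take

$$
F(y):=\rho(\|y\|)\Big(Cy-\frac{y'Cy}{\|y\|^2}\,y\Big).
$$

The vector in parentheses is orthogonal to $y$, so the derivative of $\rho$ does not contribute to the divergence. The ratio $y'Cy/\|y\|^2$ is homogeneous of degree zero, so its derivative does not contribute either. Thus $\operatorname{div}F(Y)=\rho(\|Y\|)(\operatorname{tr}C-k\,w'Cw)$. Since $C$ is arbitrary,

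$$
\mathrm E[\rho(\|Y\|)(I-k\,ww')]=\mathrm E[\rho(\|Y\|)(I-ww')\psi Y'].
$$

Finally, $(I-ww')\psi Y'=-(Y\psi'-\psi Y')ww'$. This matrix is integrable by (A), and $\rho$ is arbitrary, so (1.1) follows. □

LEMMA A.2. *Let $K\in L^2(0,1)$. If $\gamma_n$ and $\tilde\gamma_n$ are each uniform on $(0,1)$ and $\gamma_n-\tilde\gamma_n=o_{\mathrm P}(1)$, then $K(\gamma_n)-K(\tilde\gamma_n)\to0$ in $L^2$.*

PROOF. If $K$ is continuous on $[0,1]$, use bounded convergence. Such functions are dense in $L^2(0,1)$, and replacing $K$ by $\tilde K$ changes the $L^2$ norm in question by at most $2\|K-\tilde K\|_{L^2}$. □

PROOF OF PROPOSITION 2.1. It suffices to treat nonrandom sequences $(\theta_n,V_n)=(\theta,V)+O(n^{-1/2})$. Indeed, outside an event of arbitrarily small probability, a root-$n$ consistent and locally discrete estimator equals one of finitely many such sequences, and a union bound applies.

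The statistic $T_n(\theta_n,V_n)$ is computed from the i.i.d. vectors

$$
Y_{ni}:=\sigma^{-1}V_n^{-1/2}(X_i-\theta_n)=A_nZ_i+n^{-1/2}t_n,\qquad A_n:=V_n^{-1/2}V^{1/2}=:I+n^{-1/2}B_n,
$$

where $B_n$ and $t_n$ are bounded. Passing to subsequences, we may assume that $B_n\to B$, $t_n\to t$ and $n^{1/2}(V_n-V)\to v$. Expanding $A_n'A_n=V^{1/2}V_n^{-1}V^{1/2}$ shows that

$$
H:=B+B'=-V^{-1/2}vV^{-1/2}.
$$

*Step 1: the conditional bias.* Let $w_n$ and $\psi_n$ be associated with $Y_n$ as in Lemma A.1. That lemma reads

$$
\mathrm E\big[\xi(Y_n)\,\big|\,\|Y_n\|\big]=\frac1{k\,n^{1/2}}\,\mathrm E\big[\Lambda_n\,\big|\,\|Y_n\|\big],\qquad \Lambda_n:=n^{1/2}(Y_n\psi_n'-\psi_nY_n')\,w_nw_n'. \tag{A.1}
$$

Multiplying out,

$$
Y_n\psi_n'=\varphi_g(d)\,d\,UU'+n^{-1/2}\varphi_g(d)\big\{d\,(B_nUU'-UU'B_n)+t_nU'\big\}A_n^{-1}.
$$

The first term is symmetric and cancels in $\Lambda_n$. So $\|\Lambda_n\|$ is at most a constant times $|\varphi_g(d)|(1+d)$, which is square-integrable by (A). Since $w_n\to U$ a.s., dominated convergence gives

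$$
\Lambda_n\to\Lambda:=\varphi_g(d)\,(I-UU')(d\,HU+t)\,U'\qquad\text{in }L^2. \tag{A.2}
$$

*Step 2: removing the ranks.* Let $G_n$ be the (continuous) distribution function of $\|Y_n\|$. The variables $\gamma_{ni}:=G_n(\|Y_{ni}\|)$ are i.i.d. uniform, and their ranks are a.s. the $R_i:=R_i(\theta_n,V_n)$. Put $e_{ni}:=a_n(R_i)-K(\gamma_{ni})$.

With $\zeta$ an independent uniform variable, $\tilde\gamma_n:=(R_1-\zeta)/n$ is uniform and $a_n(R_1)=K_n(\tilde\gamma_n)$. Given $\gamma_{n1}$, the variable $R_1-1$ is binomial $(n-1,\gamma_{n1})$, so $\tilde\gamma_n-\gamma_{n1}=o_{\mathrm P}(1)$. By (S) and Lemma A.2, $\mathrm E[e_{n1}^2]\to0$.

Now condition on $\|Y_{n1}\|,\dots,\|Y_{nn}\|$. The $e_{ni}$ become constants. The $\xi(Y_{ni})$ remain independent and bounded by one, with conditional means $m_{ni}$ given by (A.1). Hence

$$
\mathrm E\Big\|n^{-1/2}\sum_ie_{ni}\{\xi(Y_{ni})-m_{ni}\}\Big\|^2\le\mathrm E[e_{n1}^2]\to0.
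$$

By the Cauchy–Schwarz and Jensen inequalities and (A.2),

$$
\mathrm E\Big\|n^{-1/2}\sum_ie_{ni}m_{ni}\Big\|\le k^{-1}\big(\mathrm E[e_{n1}^2]\;\mathrm E\|\Lambda_n\|^2\big)^{1/2}\to0.
$$

Thus $n^{-1/2}\sum_ie_{ni}\xi(Y_{ni})=o_{\mathrm P}(1)$, that is,

$$
T_n(\theta_n,V_n)-T_n^*=n^{-1/2}\sum_iD_{ni}+o_{\mathrm P}(1),\qquad D_{ni}:=K(\gamma_{ni})\xi(Y_{ni})-K(G(d_i))\xi(Z_i).
$$

*Step 3: the slope.* Since $Y_n\to Z$ a.s. and $G$ is continuous, $G_n\to G$ uniformly and $\gamma_{n1}\to G(d_1)$ a.s. By Lemma A.2,

$$
K(\gamma_{n1})\to K(G(d_1))\qquad\text{in }L^2. \tag{A.3}
$$

As $\xi$ is bounded and continuous away from the origin, $D_{n1}\to0$ in $L^2$. The $D_{ni}$ are i.i.d., so Chebyshev's inequality gives $n^{-1/2}\sum_iD_{ni}=n^{1/2}\mathrm E[D_{n1}]+o_{\mathrm P}(1)$. The second term of $D_{n1}$ has mean zero. By (A.1), (A.2) and (A.3),

$$
n^{1/2}\mathrm E[D_{n1}]=k^{-1}\mathrm E[K(G_n(\|Y_n\|))\,\Lambda_n]\ \longrightarrow\ k^{-1}\mathrm E[K(G(d))\,\Lambda].
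$$

The part of $\Lambda$ containing $t$ is odd in $U$ and contributes nothing. By the independence of $d$ and $U$ and by (2.2), the limit equals

$$
\frac{\mathcal J(K,g)}k\Big(\frac Hk-\frac{2H+(\operatorname{tr}H)I}{c_k}\Big)=\frac{\mathcal J(K,g)}{c_k}H^\circ=-\frac{\mathcal J(K,g)}{c_k}L_Vv.
$$

This proves (2.1). □

**A.2. Properties of the one-step estimator.** From here on, $\mathcal J$ stands for $\mathcal J(K,g)$.

PROOF OF PROPOSITION 3.1. By (2.4), definition (3.2) says that

$$
\widehat V=V_\#+n^{-1/2}\,\frac{c_k}{\alpha^*}\,\Pi_{V_\#}T_n(\theta_\#,V_\#). \tag{A.4}
$$

(i) Put $v_n:=n^{1/2}(V_\#-V)$. Both $v_n$ and $T_n^*$ are $O_{\mathrm P}(1)$. Insert (2.1) into (A.4), and use the consistency of $\alpha^*$ and $V_\#$:

$$
n^{1/2}(\widehat V-V)=v_n+\frac{c_k}{\mathcal J}\,\Pi_V\Big(T_n^*-\frac{\mathcal J}{c_k}L_Vv_n\Big)+o_{\mathrm P}(1)=\frac{c_k}{\mathcal J}\,\Pi_VT_n^*+o_{\mathrm P}(1).
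$$

By Proposition 2.1, $T_n^*$ may be replaced here by $T_n(\theta,V)$. In view of (2.4), these are the two stated representations. By (2.3), the limit in law is $(c_k\mathcal J(K))^{1/2}\mathcal J^{-1}\Pi_V\Xi$, and (2.5) gives both covariance matrices.

(ii) If $K=K_f$ and $g=f$, then $\mathcal J=\mathcal J(K_f)$, and the first covariance matrix in (i) is $\Upsilon_k(V)/\mathcal J(K_f)$.

(iii) Since $\Pi_{V_\#}I=0$, we have $n^{-1/2}\Pi_{V_\#}T_n(\theta_\#,V_\#)=W-W_{11}V_\#$. Substitute this into (A.4).

(iv) If $S$ is positive definite, the shape matrix $V_S$ proportional to $V^{1/2}SV^{1/2}$ satisfies

$$
V_S-V=\Pi_V(S^\circ)\big/(V^{1/2}SV^{1/2})_{11}. \tag{A.5}
$$

Take for $S$ the sample covariance matrix of the $Z_i$, so that $V_S=V_{\mathcal G}$. The denominator tends to $\mathrm E[d^2]/k$ in probability, and $n^{1/2}S^\circ=n^{-1/2}\sum_id_i^2\xi(Z_i)+o_{\mathrm P}(1)$. By (2.3), $n^{1/2}(V_{\mathcal G}-V)$ converges in law to $(1+\kappa)^{1/2}\Pi_V\Xi$. Now use (2.5).

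(v) By (3.1) and (A.5) with $S=S_T$, the asymptotic covariance of $n^{1/2}\operatorname{vec}(V_T-V)$ is $\frac{k+2}kQ_k(V)$. All three covariance matrices are thus multiples of $Q_k(V)$, and the stated efficiencies are the ratios of the multipliers. □

**A.3. The undiscretized estimator.**

PROOF OF PROPOSITION 4.1. (i) Both sides of (2.1) are linear in $K$, so we may take $K$ nondecreasing. For $x=\operatorname{vech}^\circ v$ with $v\in\mathcal T$ and $\|x\|\le M+1$, and for $n$ large, put $V_x:=V+n^{-1/2}v$ and

$$
\ell_i(x):=\log\|V_x^{-1/2}(X_i-\theta)\|+\frac1{2k}\log\det V_x,\qquad s_i(x):=a_n(R_i(\theta,V_x)).
$$

Differentiation gives $\sum_is_i(x)\nabla\ell_i(x)=-\Delta_n(\theta,V_x)$. The derivatives of $\ell_i$ depend on $X_i-\theta$ only through its direction, so the Hessians are bounded by a nonrandom constant times $1/n$. Also, $n^{-1}\sum_i|a_n(i)|$ is bounded, by (S).

The $s_i(x)$ are ordered like the $\ell_i(x)$. The rearrangement inequality, applied at $x$ and at $y$, gives

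$$
\sum_is_i(y)\{\ell_i(y)-\ell_i(x)\}\ \ge\ \sum_is_i(x)\{\ell_i(y)-\ell_i(x)\}.
$$

Expand the differences about $y$ on the left and about $x$ on the right. We find that the remainder $r_n(x):=\Delta_n^*-\mathcal J\,\Upsilon_k^{-1}(V)x-\Delta_n(\theta,V_x)$ satisfies

$$
r_n(x)'(y-x)\le r_n(y)'(y-x)+\lambda\|y-x\|^2, \tag{A.6}
$$

with $\lambda$ nonrandom and independent of $n$, $x$ and $y$.

Fix $\delta\in(0,1/2)$ and a finite $\delta$-net $N$ of the ball of radius $M+1$. If $\|x\|\le M$ and $r_n(x)\ne0$, choose $y\in N$ within $\delta$ of $x+2\delta\,r_n(x)/\|r_n(x)\|$. The left-hand side of (A.6) is then at least $\delta\|r_n(x)\|$, and $\|y-x\|\le3\delta$. Therefore

$$
\sup_{\|x\|\le M}\|r_n(x)\|\le3\max_{y\in N}\|r_n(y)\|+9\lambda\delta.
$$

The maximum is $o_{\mathrm P}(1)$ by Proposition 2.1, and $\delta$ is arbitrary, so the supremum is $o_{\mathrm P}(1)$. By (2.4) and the continuity of $L_V$ and $\Upsilon_k(V)$ in $V$, this is the uniform version of (2.1). Section A.2 used local discreteness only through (2.1), so the second claim follows.

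(ii) We first show that $\eta_n(V_T)$ has a nondegenerate limit. The function $r^kg(r)$ has the integrable derivative $(k-r\varphi_g(r))r^{k-1}g(r)$. It therefore has limits at $0$ and $\infty$, and these vanish because $\int_0^\infty r^{k-1}g(r)\,dr<\infty$. Hence $\mathcal J(1,g)=\mathrm E[\varphi_g(d)d]=k$.

For the constant score $1$, the rank statistic vanishes at $V_T$. Part (i) then gives

$$
n^{1/2}L_V(V_T-V)=\frac{c_k}k\,n^{-1/2}\sum_i\xi(Z_i)+o_{\mathrm P}(1).
$$

Applying part (i) with the score $K$, we obtain

$$
T_n(\theta,V_T)=n^{-1/2}\sum_i\{K(G(d_i))-\mathcal J/k\}\,\xi(Z_i)+o_{\mathrm P}(1).
$$

As $K$ is not constant, (2.3)–(2.5) show that $\eta_n(V_T)$ has a nonsingular Gaussian limit. So $\|\eta_n(V_T)\|$ and its reciprocal are both $O_{\mathrm P}(1)$.

By part (i) again, $\eta_n(V_x)=\Upsilon_k(V)\Delta_n^*-\mathcal Jx+o_{\mathrm P}(1)$ uniformly for bounded $x$. Consequently, uniformly for $\beta$ in bounded sets,

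$$
\eta_n(V(\beta))=(1-\beta\mathcal J)\,\eta_n(V_T)+o_{\mathrm P}(1),\qquad \frac{h(\beta)}{\|\eta_n(V_T)\|^2}=1-\beta\mathcal J+o_{\mathrm P}(1).
$$

Let $0<\varepsilon<1/\mathcal J$. With probability tending to one, $h$ is defined on $[0,1/\mathcal J+\varepsilon]$, positive on $[0,1/\mathcal J-\varepsilon]$, and negative at $1/\mathcal J+\varepsilon$. Thus $\beta^*\to1/\mathcal J$ in probability. □
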